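\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FQSym}{{\bf FQSym}}
\newcommand{\Sym}{{\bf Sym}}
\newcommand{\G}{{\bf G}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\iv}[1]{\langle #1\rangle}

\title[Pattern-replacement relations and bases of $\Sym$]
{The twelve pattern-replacement relations\\
which yield integral bases\\
of noncommutative symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli, Thibon and Toumazet have shown that noncommutative symmetric
functions map isomorphically onto the quotient of $\FQSym$ by the relations
$321\equiv231$, $312\equiv132$, and have computed the product of the resulting
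basis. We determine all the pattern-replacement relations having this property
over the integers, with no restriction on the number or the lengths of the
patterns. There are twelve of them, four up to symmetry, and we give a positive
binomial product rule for each one. We also show that further relations appear
over the rationals.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The algebra $\FQSym$ of free quasi-symmetric functions \cite{DHT} has a basis
$\G_w$ indexed by permutations, with product
\begin{equation}\label{eq:G}
\G_u\G_v=\sum\G_{u'v'},
\end{equation}
summed over the permutations $u'v'$ whose factors $u'$ and $v'$ have patterns
$u$ and $v$. The sum of the $\G_w$ of descent composition $D(w)=I$ is the ribbon
$R_I$. The ribbons span the algebra $\Sym$ of noncommutative symmetric
functions, which is free over the $\Lambda_n=\G_{n\cdots21}$ \cite{NCSF1}.

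A \emph{pattern-replacement relation} is an equivalence generated by an
arbitrary family of rules $u\equiv v$, where $u$ and $v$ are permutations of the
same size. Such a rule allows one to rearrange any factor of pattern $u$ into
the pattern $v$. By \eqref{eq:G}, the differences $\G_w-\G_{w'}$ with
$w\equiv w'$ span an ideal, whence a morphism of algebras
\begin{equation}
\varphi:\ \Sym\longrightarrow\FQSym/{\equiv}.
\end{equation}
We say that $\equiv$ is \emph{admissible} if $\varphi$ is bijective over $\ZZ$,
and \emph{$\QQ$-admissible} if it is bijective over $\QQ$. The classes then form
a basis of $\Sym$ with nonnegative structure constants.

For example, under $321\equiv231$ and $312\equiv132$, the images of
$R_3,R_{12},R_{21},R_{111}$ are
\begin{equation}
123,\qquad 213+132,\qquad 132+321,\qquad 321 .
\end{equation}
Novelli, Thibon and Toumazet \cite{NTT} met this relation while studying a
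noncommutative cycle index. They proved that it is admissible, and that the
structure constants are products of binomial coefficients. A second admissible
relation is implicit in Stanley's work on the connectivity set \cite{Sta}.
Quotients of $\FQSym$ by other statistics are considered in \cite{HNTT,DL}, and
Kuszmaul \cite{Kus} has counted the classes of many relations on three-letter
patterns.

Our purpose is to extend the theorem of \cite{NTT} to every relation for which
it can hold. We prove that there are exactly twelve admissible relations, which
form four orbits under reversal and complementation
(Theorem~\ref{thm:class}), and we compute the product in each case
(Theorem~\ref{thm:prod}). Two orbits come from \cite{NTT} and \cite{Sta}. The
third one is a relation studied in \cite{Kus} and in the appendix of \cite{NTT},
whose link with $\Sym$ seems to have gone unnoticed. The fourth one appears to
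be new, and cannot be generated by finitely many rules.

The appendix exhibits a $\QQ$-admissible relation which is not in our list. We
show that any such relation satisfies $132\equiv231$ or $213\equiv312$, but we
do not classify them.

All our words have distinct letters, and $[n]=\{1,\dots,n\}$. Other notation is
as in \cite{NTT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four statistics}\label{sec:stat}

Let $w\in\SG_n$.
\begin{itemize}
\item $\Rec(w)$ is the set of values of the right-to-left minima of $w$. It
encodes the saillance composition of $w^{-1}$ \cite{NTT}.
\item $\Con(w)$ is the set of all $i\in[0,n]$ such that
$\{w_1,\dots,w_i\}=[i]$ \cite{Sta}. We say that $w$ is \emph{connected} if
$\Con(w)=\{0,n\}$.
\item $W(w)$ is the $W$-chain of \cite{Kus,NTT}. Erase each letter whose value
lies between those of two earlier letters. Each remaining letter but the first
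is a new maximum or a new minimum, and we keep only the last one in each run of
new maxima or of new minima.
\item $N(w)$ is the set of minimal non-inversions of $w$. A \emph{non-inversion}
is a pair of letters $(a,b)$ with $a<b$ and $a$ to the left of $b$, and pairs
are compared componentwise.
\end{itemize}
For example, for $w=5326417$, we have $\Rec(w)=\{1,7\}$, $\Con(w)=\{0,6,7\}$,
$W(w)=52617$ and $N(w)=\{(1,7),(2,4)\}$.

A permutation is \emph{layered} if it is a shifted concatenation of decreasing
permutations. We call it \emph{spiral} if the letters of each prefix form an
interval. Each descent class contains exactly one permutation of either kind.

\begin{proposition}\label{prop:stat}
Equality of any one of the four statistics is a pattern-replacement relation,
with $2^{n-1}$ classes in $\SG_n$. The layered permutations are a cross-section
for $\Rec$ and $\Con$, and the spiral ones for $W$ and $N$.
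\end{proposition}

\begin{proof}
For the first claim, we need the statistic of $xuy$ to depend only on $x$, $y$
and the statistic of $u$. This is clear for $\Rec$ and $\Con$. For $N$, the
non-inversions which are not inside $u$ do not depend on the order of $u$. The
$W$-chain is not changed by erasing a letter lying between two earlier ones, or
the middle letter of a monotone factor of length $3$, so that
$W(xuy)=W(xW(u)y)$.

The cross-sections are clear for $\Rec$ and $\Con$. A chain $t_0\cdots t_m$ comes
from a unique spiral permutation: insert before each $t_i$, in monotone order,
the values needed for the prefix ending at $t_i$ to be an interval.

Two distinct elements of $N(w)$ are strictly nested. So $N(w)$ is determined by
its set of endpoints, an even subset of $[n]$, and takes at most $2^{n-1}$
values. Let $\kappa=\kappa(w)$ be the largest integer such that
$\kappa\cdots21$ is a subword of $w$. For $i\le\kappa$, let $\mu_i=\mu_i(w)$ be
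the least letter greater than $\kappa$ to the right of $i$. With the convention
$\min\emptyset=n+1$,
\begin{equation}
\kappa+1=\min\{b\mid (a,b)\in N(w)\},\qquad
\mu_i=\min\{b\mid (a,b)\in N(w),\ a\le i\},
\end{equation}
so that these numbers only depend on $N(w)$. They determine a spiral
permutation, which begins with $\kappa$ and has $n+1-\mu_i$ ascents after the
letter $i$. Hence $N$ separates the $2^{n-1}$ spiral permutations.
\end{proof}

We denote these relations by $\equiv_{\Rec}$, $\equiv_{\Con}$, $\equiv_W$ and
$\equiv_N$. Kuszmaul \cite[Sections 3.1 and 3.11]{Kus} has proved (up to mirror
image for the first one) that each of the two sets of rules
\begin{equation}\label{eq:kus}
\{321\equiv231,\ 312\equiv132\},\qquad \{123\equiv132,\ 312\equiv321\}
\end{equation}
creates $2^{n-1}$ classes in $\SG_n$. As they preserve $\Rec$ and $W$
respectively, they generate $\equiv_{\Rec}$ and $\equiv_W$. We shall also need
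generators for the other two relations.

\begin{lemma}\label{lem:con}
The relation $\equiv_{\Con}$ is generated by identifying all the connected
permutations of size $3$, and all those of size $4$.
\end{lemma}

\begin{proof}
We show by induction on $n\ge2$ that these rules link all connected permutations
of size $n$. Those containing the factor $n1$ are linked, since $an1\equiv n1a$
and $n1ab\equiv n1ba$.

Let $w=C_1\cdots C_rz$ be connected, where $z$ is a letter and the $C_i$ are the
connected components of the prefix. Then $z<M:=\max C_1$. By induction, we may
assume that $C_1=M$, or that $C_1$ ends with $Mm$, where $m=\min C_1$. If
$r\ge2$, we may also assume that the connected word $C_2\cdots C_rz$ has been
rearranged so as to begin with $nz$. Then $1$ and $n$ lie in one of the connected
factors $Mz$, $Mmz$, $Mnz$, $Mmnz$, in which we can create the factor $n1$.
\end{proof}

Let $\delta_k=k\cdots21$, and let $E_k\subset\SG_{k+2}$ be the set of words
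obtained by inserting $k+2$ anywhere in $\delta_k(k+1)$. This is the class
$N=\{(1,k+1)\}$. An \emph{$E_k$-move} replaces a pattern of $E_k$ by another one.
For example, $E_1=\{312,132,123\}$ and $E_2=\{4213,2413,2143,2134\}$.

If $c$ is greater than all the letters of $v$, then
\begin{equation}\label{eq:star}
cv\equiv_N vc\quad\text{provided that $v$ does not end with its least letter.}
\end{equation}
Indeed, $v$ has then a non-inversion $(\min v,b)$, which is below all the pairs
$(a,c)$.

\begin{lemma}\label{lem:N}
The relation $\equiv_N$ is generated by the $E_k$-moves, $k\ge1$.
\end{lemma}

\begin{proof}
We show by induction that the moves transform any $w\in\SG_n$ into a spiral
permutation. We may thus use $\equiv_N$ on proper factors, and it is enough to
reach a word ending with $1$ or $n$.

Suppose that $w=v_1nv_2$ ends with neither. Applying $132\equiv123$ if necessary,
we may assume that $v_1$ does not end with $1$. If $v_1$ is nonempty,
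\eqref{eq:star} replaces $nv_2$ by $v_2n$ when $1$ is in $v_2$, and $v_1n$ by
$nv_1$ when $1$ is in $v_1$. There remains the case $w=nv$. We can take $v$
spiral, and it still does not end with $1$, as $\mu_1(v)$ is invariant. Write
$v=v'\delta_j(n-1)$ with $j\ge0$ maximal. By \eqref{eq:star}, we can replace $nv'$
by $v'n$. An $E_j$-move (an $E_1$-move if $j=0$) then brings $n$ to the end.
\end{proof}

Erasing the greatest letter of a word of $E_j$ never leaves a decreasing word.
Hence no move applies to a proper factor of $(k+2)\delta_k(k+1)$, and $\equiv_N$
is not finitely generated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four bases of $QSym$}

For a set $C$ of permutations, let $U_C=\sum_{w\in C}F_{D(w)}$. Since $F_I$ and
$R_I$ are dual bases, we have for any pattern-replacement relation
\begin{equation}\label{eq:phi}
\varphi(f)=\sum_C\langle f,U_C\rangle\,C,
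\end{equation}
summed over the classes. Thus, the relation is admissible iff the $U_C$ form a
$\ZZ$-basis of $QSym$. The cases of $\Rec$ and $\Con$ in the next statement are
due to \cite{NTT} and \cite{Sta}.

\begin{proposition}\label{prop:tri}
For each of the four statistics, the matrix of the $U_C$ on the $F_I$ is
unitriangular for a suitable order. Hence the four relations are admissible.
\end{proposition}

\begin{proof}
Let $\gamma$ be the layered or spiral representative of the class of $w$. It is
enough to find a function $\theta$ of the descent set, with values in a totally
ordered set, such that $\theta(w)>\theta(\gamma)$ unless $w=\gamma$. Pairs are
here compared lexicographically.

For $\Con$, take the number of ascents. Each element of $\Con(w)\cap[n-1]$ is an
ascent, and $\gamma$ is the only word of its class having no other one.

If $\Rec(w)=\{r_1<\dots<r_m\}$, then for $j<m$ the position of $r_j$ is an ascent,
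and is at least $r_{j+1}-1$. If these bounds are reached and there is no other
ascent, then $w=\gamma$. So we take the number of ascents, followed by their sum.

If $W(w)=t_0\cdots t_m$, then for $0<i<m$ the letter $t_i$ is a peak or a valley of
$w$. Its position is at most $|t_i-t_{i-1}|+1$, since $t_{i-1}$ and $t_i$ are the
extrema of the prefix ending at $t_i$. If these bounds are reached and there is no
other peak or valley, then $w=\gamma$. So we take the number of peaks and valleys,
followed by minus the sum of their positions.

For $N$, we take $(\mathrm{des},\mathrm{maj})$. No letter $i\le\kappa$ is the top of
an ascent, so $\mathrm{des}(w)\ge\kappa-1=\mathrm{des}(\gamma)$. In case of equality,
all the letters greater than $\kappa$ are tops of ascents, and the descents are the
positions preceding the letters $i<\kappa$. At most $n+1-\mu_i$ letters greater than
$\kappa$ lie to the right of $i$, with equality in $\gamma$. Hence
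$\mathrm{maj}(w)\ge\mathrm{maj}(\gamma)$. Equality forces these letters to be
$\mu_i,\dots,n$ for all $i$, and then $w=\gamma$.
\end{proof}

For example, the class $W=241$ is $\{2341,2413,2431\}$, which gives
$F_{31}+F_{22}+F_{211}$, and $U_{E_2}=F_{13}+F_{22}+F_{112}+F_{121}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dual bases in $\Sym$}

By \eqref{eq:phi}, the dual basis of $U_C$ is $V_C=\varphi^{-1}(C)$. We index it by
the value of the statistic, the degree being understood.

For $X=\{x_1<\dots<x_r\}\subseteq[l]$ and $Y=\{y_1<\dots<y_r\}\subseteq[n]$, the number
of increasing injections $[l]\to[n]$ sending $X$ onto $Y$ is
\begin{equation}
\binom YX:=\prod_{s=0}^{r}\binom{y_{s+1}-y_s-1}{x_{s+1}-x_s-1},
\end{equation}
where $x_0=y_0=0$, $x_{r+1}=l+1$ and $y_{r+1}=n+1$. A superscript $Y$ will denote the
substitution $x_s\mapsto y_s$. Sums over $Y$ are restricted to the subsets of $[n]$
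with $|Y|=|X|$ and $\binom YX\ne0$.

\begin{theorem}\label{thm:prod}
In the following products, the factors have degrees $m,p\ge1$, and $n=m+p$.

{\rm(a)} For $\Rec$, with $X\subseteq[p]$,
\begin{equation}
V_TV_X=\sum_Y\binom YX V_{\{t\in T\,\mid\, t<y_1\}\cup Y}.
\end{equation}

{\rm(b)} For $\Con$, setting $Z'=\{z+m\mid z\in Z\}$,
\begin{equation}
V_TV_Z=V_{T\cup Z'}+\sum_{i=0}^{m-1}\sum_{j=0}^{p-1}\binom{n-i-j-2}{m-i-1}
V_{(T\cap[0,i])\cup(Z'\cap[n-j,n])}.
\end{equation}

{\rm(c)} For $W$, let $X\subseteq[m]$ be the set of letters of the chain $t$. Then
\begin{equation}
V_tV_s=\sum_Y\binom YX V_{W(t^Ys_Y)},
\end{equation}
where $s_Y$ is obtained from $s$ by erasing the letters of $[\min Y,\max Y-m]$ and
adding $m$ to those greater than $\max Y-m$.

{\rm(d)} For $N$, let $X_i\subseteq[p]$ consist of $1,\dots,i+1$ and of the endpoints
of the pairs of $Q$. Then
\begin{equation}
V_PV_Q=V_{\min(Q\cup(P+p))}+\sum_{i=0}^{p-1}\ \sum_{Y\cap[i+1]=[i]}\binom Y{X_i}
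V_{\min(Q^Y\cup(P+i)\cup\{(i+1,y_{i+1})\})},
\end{equation}
where $P+i=\{(a+i,b+i)\mid(a,b)\in P\}$, and $\min$ is the set of minimal elements.
\end{theorem}

\begin{proof}
We choose representatives $u,v$ and group the terms $u'v'$ of \eqref{eq:G}.

(a) Let $Y=\Rec(v')$. The other right-to-left minima of $u'v'$ are those of $u'$ which
are less than $y_1$, and such letters are the same in $u'$ as in $u$.

(b) The first term is the case $u'=u$. Otherwise, let $i+1=\min v'$ and
$n-j=\max u'$. The elements of $T\cup Z'$ which survive are those outside
$[i+1,n-j-1]$. It remains to choose $m-i-1$ letters of $u'$ among $n-i-j-2$.

(c) Write $W(u')=t^Y$. We have $W(u'v')=W(W(u')W(v'))$. The extrema of $u'$ are those of
$Y$, and we may erase the letters of $W(v')$ lying between them. This leaves $s_Y$.

(d) The first term is the case $v'=v$. Otherwise, let $i+1=\min u'$, and let $Y$ be the
image of $X_i$ in $v'$. Then $N(v')=Q^Y$, and $(i+1,y_{i+1})$ is the least
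non-inversion between $u'$ and $v'$. A pair $(a,b)\in P$ is sent to $(a+i,b+i)$ if
$b+i<y_{i+1}$. If not, both its image and $(a+i,b+i)$ are weakly above $(i+1,y_{i+1})$,
and do not affect the result.
\end{proof}

Formula (a) is the product rule of \cite[Theorem 5.5]{NTT}. For example, in the bases
attached to $W$ and to $N$, the square of $R_2$ is respectively
\begin{equation}
3V_{14}+V_{241}+V_{341}+V_{2314}
\quad\text{and}\quad
4V_{\{(1,2)\}}+V_{\{(1,3)\}}+V_{\{(1,4),(2,3)\}}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification}

Reversal and complementation permute the descent classes. They generate a group of four
\emph{symmetries}, which preserve admissibility.

\begin{theorem}\label{thm:class}
For a pattern-replacement relation $\equiv$, the following are equivalent:
\begin{itemize}
\item[(i)] $\equiv$ is admissible;
\item[(ii)] $\equiv$ is $\QQ$-admissible, $132\not\equiv231$ and $213\not\equiv312$;
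\item[(iii)] up to symmetry, $\equiv$ is one of $\equiv_{\Rec}$, $\equiv_{\Con}$,
$\equiv_W$, $\equiv_N$.
\end{itemize}
These four orbits have sizes $4,2,2,4$, so that there are exactly twelve admissible
relations.
\end{theorem}

The relation $\equiv_{\Con}$ is fixed by reverse-complement, and $\equiv_W$ by
complement. Restriction to $\SG_3$ shows that there is no other coincidence, whence the
count. Proposition~\ref{prop:tri} gives (iii)$\Rightarrow$(i). If $132\equiv231$ or
$213\equiv312$, then $\varphi(R_{21})$ or $\varphi(R_{12})$ is divisible by $2$, so that
(i)$\Rightarrow$(ii). The rest of this section proves (ii)$\Rightarrow$(iii), and
coefficients are from now on rational.

A $\QQ$-admissible relation has $2^{n-1}$ classes in $\SG_n$. It is therefore enough to
show that $\equiv$ \emph{contains} one of the twelve relations.

For $w\in\SG_n$ and $r\in[n+1]$, let $\lambda_r(w)$, resp.\ $\rho_r(w)$, be the
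permutation of $\SG_{n+1}$ which begins, resp.\ ends, with $r$, and whose other letters
have pattern $w$. These maps preserve any pattern-replacement relation.

\subsection{Patterns of length three}

Assume (ii). There are four classes in $\SG_3$, and $123\not\equiv321$ since $\varphi$ is
injective. So a class meets each of the sets
\begin{equation}
\{123,321\},\qquad\{132,231\},\qquad\{213,312\}
\end{equation}
at most once. Either there is one class of size $3$ ($8$ cases), or there are two classes
of size $2$. These two classes cannot meet the same two sets, because the sums of the
three sets are distinct elements of $\Sym$. This leaves $24$ cases.

The $32$ cases form ten orbits. The classes of size $3$ are represented by
$\{123,132,312\}$, $\{231,312,321\}$ and $\{123,231,312\}$. There are three orbits in which
$123$ and $321$ both lie in classes of size $2$, and four in which only one of them does.

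Six orbits are excluded in Figure~\ref{fig:six}, which gives for each of them a nonzero
element of $\ker\varphi$. Two others are those of \eqref{eq:kus}, and lead to
$\equiv_{\Rec}$ and $\equiv_W$. The last two create too many classes, and we have to find
which longer rules can be added to them.

\subsection{Quotients of the $\{123,132,312\}$-equivalence}

Fix $k\ge2$, set $n=k+2$, and let $\approx$ be generated by the $E_j$-moves with $j<k$.
Let
\begin{equation}
x=(k+2)\,\delta_k\,(k+1),\qquad y=(k+1)\,\delta_k\,(k+2),\qquad X=E_k\setminus\{x\}.
\end{equation}
The words of $X$ begin with $k$, and differ by an $E_{k-1}$-move. By Lemma~\ref{lem:N},
the relations $\approx$ and $\equiv_N$ coincide in degrees at most $n$, except that $E_k$
splits into $\{x\}$ and $X$. Note that $\{y\}$ is also a class.

Consider the following ten subsets of $\SG_{n+1}$, arranged in four groups (we omit the
braces of singletons):
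\begin{equation}\label{eq:ten}
\begin{array}{ll}
\lambda_{k+1}(X),\ \lambda_{k+2}(X);\qquad&
\lambda_{k+1}(x),\ \lambda_{k+2}(x),\ \lambda_{k+1}(y);\\[2pt]
\rho_1(x),\ \rho_1(y);&
\lambda_{k+3}(x),\ \lambda_{k+2}(y),\ \lambda_{k+3}(y).
\end{array}
\end{equation}
In all these words, a factor of length at most $k+1$ containing the added letter becomes
decreasing when its maximum is erased. So no move involves the added letter, and the ten
sets are $\approx$-classes. The other classes of $\SG_{n+1}$ will be called
\emph{ordinary}. A word beginning with a letter at most $k$ always lies in an ordinary
class.

\begin{lemma}\label{lem:ord}
The image of $\Sym_{n+1}$ in $\FQSym/{\approx}$ contains each ordinary class, and the sum
of the two classes $\lambda_{k+1}(X)$ and $\lambda_{k+2}(X)$.
\end{lemma}

\begin{proof}
We first show that there are at most $2^n+6$ classes in $\SG_{n+1}$. If $E_k$-moves are
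also allowed, there are $2^n+1$ classes, by the above description with $k+1$ in place of
$k$. These moves identify $\lambda_r(x)$ with $\lambda_r(X)$, and $\rho_r(x)$ with
$\rho_r(X)$. We claim that this already holds modulo $\approx$, except for the five maps
$\lambda_{k+1},\lambda_{k+2},\lambda_{k+3},\rho_1,\rho_{k+3}$.

Let $z$ be the added letter, and write the other ones as $c\delta b$, where
$\delta=d\delta'$ is decreasing and $d<b<c$. Two or three letters which follow a smaller
one can be permuted modulo $\approx$, since $N=\{(1,2)\}$ for all these patterns.
\begin{itemize}
\item For $\lambda_r$ with $r\le k$, we have $z<d$, and $zcd\delta'b\approx zdc\delta'b$.
\item For $\rho_r$ with $2\le r\le k$, the pattern of $c\delta z$ is not in $E_k$, so that
$c\delta z\approx\delta zc$ by \eqref{eq:star}. Hence
$c\delta bz\approx c\delta zb\approx\delta zcb\approx\delta bcz$.
\item For $\rho_{k+1}$ and $\rho_{k+2}$, write $\{b,z\}=\{s<t\}$, so that $d<s<t<c$. Using
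$E_{k-1}$-moves and $E_1$-moves,
\[
c\delta bz\approx cd\delta'st\approx cdt\delta's\approx dtc\delta's
\approx d\delta'stc\approx\delta bcz .
\]
\end{itemize}
This proves the claim, and the bound.

Since $\approx$ refines $\equiv_N$, the $U_C$ span $QSym_{n+1}$, of dimension $2^n$. So
their space of linear relations has dimension at most $6$. Now, $U_C$ is constant on each
group of \eqref{eq:ten}, as one sees by reading the descents. These six independent
relations therefore span all the others. By \eqref{eq:phi}, the image consists of all the
combinations of classes whose coefficients are constant on each group.
\end{proof}

\begin{proposition}
A $\QQ$-admissible relation with $123\equiv132\equiv312$ is equal to $\equiv_N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N} and induction on $k$, we may assume that $\equiv$ contains $\approx$,
and must prove that $x$ is equivalent to a word of $X$. As $\varphi$ is injective,
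Lemma~\ref{lem:ord} shows that
\begin{itemize}
\item[(1)] two distinct ordinary classes are never equivalent;
\item[(2)] $\lambda_{k+1}(X)$ and $\lambda_{k+2}(X)$ are not both equivalent to ordinary
classes.
\end{itemize}
Since $D(x)=D(y)$, the sets $\{x\}$ and $\{y\}$ cannot both be classes of $\equiv$. So
$w\equiv w'$ for some $w\in\{x,y\}$ and $w'\ne w$. By (1),
$\lambda_k(w)\approx\lambda_k(w')$, and these two words have the same invariants
$\kappa,\mu_1,\dots,\mu_{k-1}$. Thus $\delta_{k-1}$ is a subword of $w'$, and for each
$i<k$, the least letter $\ge k$ to the right of $i$ is the same in $w'$ as in $w$.

If $w=y$, this letter is $k+2$, which forces $w'=k(k+1)\delta_{k-1}(k+2)$. Then
$\rho_{k+3}(w')$ and $\rho_{k+1}(w')$ begin with $k$, whereas
$\rho_{k+3}(y)\in\lambda_{k+1}(X)$ and $\rho_{k+1}(y)\in\lambda_{k+2}(X)$. This contradicts
(2). So $w=x$ and the letter is $k+1$. Then $\delta_k(k+1)$ is a subword of $w'$, that is,
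$w'\in X$.
\end{proof}

\subsection{Quotients of the $\{231,312,321\}$-equivalence}

This is the Chinese congruence. Its classes in $\SG_n$ are indexed by involutions: a
cross-section is obtained by writing each $2$-cycle as $ba$ with $b>a$, each fixed point as
$b$, and sorting these words by increasing $b$ \cite{CEKNH}. We write, \emph{e.g.},
$\iv{15.24}$ for the class of the involution $(15)(24)$, that is, of $3\cdot42\cdot51$, and
$e$ for the identity. Brackets are dropped in indices and tables. Reverse-complement
preserves the congruence, and acts on the labels by the \emph{reflection} $i\mapsto n+1-i$.

We need the $10$ classes of degree $4$ and the $26$ classes of degree $5$. They are the
shifted concatenations of the connected classes of Figure~\ref{fig:classes}. Reading the
descents, we find in degrees $4$ and $5$
\begin{equation}\label{eq:U4}
U_{13.24}=U_{12.34},\qquad U_{14}=U_{13}+U_{24}-U_{23},
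\end{equation}
and in degree $5$
\begin{equation}\label{eq:U5}
\begin{aligned}
U_{13.25}&=U_{12.35},&U_{14.25}&=U_{13.45}+U_{12.35}-U_{12.45},\\
U_{15}&=U_{14}+U_{35}-U_{34},\quad&U_{15.23}&=U_{14.23}+U_{12.35}-U_{12.34}.
\end{aligned}
\end{equation}

The congruence refines $\equiv_{\Con}$. By the proof of Proposition~\ref{prop:tri}, the
$U_C$ of the classes of the layered permutations therefore form a basis of $QSym$.
Equations \eqref{eq:U4}, \eqref{eq:U5} and their reflections expand all the other $U_C$ on
it. By \eqref{eq:phi}, the image of $\Sym_4$ in the Chinese quotient contains
\begin{equation}\label{eq:im4}
e,\ \ \iv{12},\ \ \iv{34},\ \ \iv{14.23},\ \ \iv{23}-\iv{14},\ \ \iv{13}-\iv{24},\ \
\iv{12.34}+\iv{13.24},
\end{equation}
and the dual basis of $\Sym_5$ is sent to the sixteen elements $B_C$ of
Figure~\ref{fig:B}.

Let now $\equiv$ be a $\QQ$-admissible relation containing the Chinese congruence. No
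nonzero element of these images can vanish modulo $\equiv$.

\begin{lemma}\label{lem:pairs}
Up to reflection, the only pairs of Chinese classes of degree $4$ which $\equiv$ may
identify are $\{\iv{13},\iv{13.24}\}$, $\{\iv{12},\iv{12.34}\}$, and the pairs of connected
classes.
\end{lemma}

\begin{proof}
This allows $7$ pairs out of $45$. The first six elements of \eqref{eq:im4} exclude $8$
pairs. The other $30$ are listed up to reflection in Figure~\ref{fig:pairs}. Identifying
two classes identifies the corresponding rows of Figure~\ref{fig:ext}, entry by entry. For
each pair, Figure~\ref{fig:pairs} gives a nontrivial combination of the $B_C$ which then
vanishes, together with the columns to be used.
\end{proof}

For example, if $\iv{12}\equiv\iv{13.24}$, columns $\rho_4$ and $\rho_2$ give
$\iv{12.45}\equiv\iv{13.25}\equiv\iv{14.25}$, so that $B_{12.45}\equiv0$. For the first two
pairs of the lemma, we go to degrees $6$ and $7$.

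\begin{lemma}\label{lem:six}
In degree $4$, $\iv{13}\not\equiv\iv{13.24}$.
\end{lemma}

\begin{proof}
Otherwise $3124\equiv3142$, and Figure~\ref{fig:ext} gives in degree $5$
\begin{equation}
\iv{15.23}\equiv\iv{15.24},\qquad\iv{14.23}\equiv\iv{14.25}\equiv\iv{14.35}.
\end{equation}
By the first relation, a decreasing word of length $4$, followed by a letter less than its
maximum, is equivalent to a decreasing word. By the second one,
$43215\equiv34152\equiv41523\equiv41253$.

Let $\omega=654321$. The product $\Lambda_4(R_2-R_{11})$ is the sum of the $dpq-dqp$, where
$p<q$ and $d$ is decreasing.
\begin{itemize}
\item If $q<6$, both words are equivalent to $\omega$. Indeed, we can sort their first five
letters, and then their last five, unless we meet $643215$. In that case,
$643215\equiv634152$, which is in the Chinese class $\iv{16.25.34}$ of $\omega$.
\item If $q=6$ and $p=5$, then
$432165\equiv412635\equiv412563\equiv415263\equiv415236\equiv432156$.
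\item If $q=6$ and $1<p<5$, then $d=5ab1\equiv ab51$, and $516p\equiv51p6$.
\item If $q=6$ and $p=1$, then $543261$ is in the Chinese class of $\omega$.
\end{itemize}
Hence $\Lambda_4(R_2-R_{11})\equiv543216-\omega$. The first and last items also give
$\Lambda_5\Lambda_1\equiv543216+5\omega$. So $\ker\varphi$ contains the nonzero element
$\Lambda_4(\Lambda_1^2-2\Lambda_2)-\Lambda_5\Lambda_1+6\Lambda_6$.
\end{proof}

\begin{lemma}\label{lem:seven}
In degree $4$, $\iv{12}\not\equiv\iv{12.34}$.
\end{lemma}

\begin{proof}
Suppose that $2134\equiv2143$. The ten classes have to merge into eight, and
$\iv{12}\not\equiv\iv{34}$. By the last two lemmas and reflection, two connected classes are
thus identified.

If $\iv{13.24}\equiv\iv{14.23}$, then $\iv{12.34}+\iv{13.24}\equiv\iv{12}+\iv{14.23}$, which
\eqref{eq:im4} forbids.

If $\iv{13.24}\equiv\iv{14}$, Figure~\ref{fig:ext} gives $\iv{12.35}\equiv\iv{12.45}$ and
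\[
\iv{13.25}\equiv\iv{15}\equiv\iv{15.34}\equiv\iv{14.25}\equiv\iv{15.23}\equiv\iv{15.24},
\]
so that $B_{12.35}-B_{12.45}-4B_{15.24}\equiv0$.

Suppose finally that $\iv{14}\equiv\iv{14.23}$, so that three letters which follow a greater
one can be permuted. Let $c>b>a$ and $i<j$. We claim that $cbaij$ is equivalent to a word
ending with $ts$, where $s<t\le j$. If $i>c$, then $baij\equiv baji$. If $i<c$, write
$\{a,b,i\}=\{x<y<z\}$. When $j>z$, we have $cbaij\equiv cyxzj\equiv cyxjz$. When $j<z$, we
have $cbaij\equiv czyxj$, and we can sort $zyxj$ in decreasing order; its last two letters
are then at most $j$, as $i<j$.

Since $tspq\equiv tsqp$ for $j<p<q$, the claim gives $cbaijpq\equiv cbaijqp$. Therefore
\begin{equation}
\G_{321}\,(\G_{1234}-\G_{1243})\equiv0 .
\end{equation}
Both factors are nonzero in the quotient, the second one by \eqref{eq:im4}. This is
impossible, since the quotient is isomorphic to the free algebra $\Sym$.
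\end{proof}

By these three lemmas and reflection, only connected classes can be identified in degree
$4$. There are three of them, and they must all merge in order to leave eight classes. By
Lemma~\ref{lem:con}, $\equiv$ contains $\equiv_{\Con}$. This completes the proof of
Theorem~\ref{thm:class}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: a basis with rational coefficients}

The two conditions in degree $3$ cannot be dropped from Theorem~\ref{thm:class}(ii). Let
$H_n$ be the set of the $2^{n-1}$ integer sequences $(h_1,\dots,h_n)$ with $h_n=n$ and
$h_{j+1}-h_j\in\{0,1\}$. For $w\in\SG_n$, let $h(w)$ be the least element of $H_n$ lying
above $w$, that is,
\begin{equation}
h_j(w)=\max_i\ \min(w_i,\ w_i-i+j).
\end{equation}
For example, $h(132)=h(231)=(2,3,3)$.

\begin{proposition}
Equality of $h$ is a $\QQ$-admissible pattern-replacement relation, which is not
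admissible.
\end{proposition}

\begin{proof}
We have $h(u)\le h(v)$ iff each pair $(u_j,u_j-j)$ is componentwise below some
$(v_i,v_i-i)$. This condition is preserved by an increasing relabeling of the letters, by a
shift of the positions, and by adding common pairs. So we have a pattern-replacement
relation. It is not admissible since $132\equiv231$.

For $h\in H_n$, the set $\Omega_h=\{w\mid w_j\le h_j\text{ for all }j\}$ is a union of
classes. As there are at most $2^{n-1}$ classes, it is enough to show that the matrix
$\langle\Lambda^I,U_{\Omega_h}\rangle$ is invertible. Its entries count the words of
$\Omega_h$ made of decreasing factors of lengths $I$. When these are chosen from left to
right, a factor of length $i$ starting at position $s$ can be chosen in $\binom{a_s}i$ ways,
where $a_s=h_s-s+1$. The sequences $a$ so obtained are those with $a_n=1$ and
$a_s-a_{s+1}\in\{0,1\}$. Thus, in noncommuting variables $Y_i$, the polynomials
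$P_a=\sum_I\langle\Lambda^I,U_{\Omega_h}\rangle Y^I$ satisfy
\begin{equation}
P_a=\sum_{i=1}^n\binom{a_1}{i}Y_i\,P_{(a_{i+1},\dots,a_n)},\qquad P_\emptyset=1.
\end{equation}

Define linear maps by $\tau(Y_iY^J)=Y_{i+1}Y^J$ and $\eta(Y_iY^J)=\frac i{i+1}Y_iY^J$, and
let $t=a_1$. Pascal's rule and the identity
$t\binom ti-\binom t{i+1}=\frac{i(t+1)}{i+1}\binom ti$ give
\begin{equation}
P_{(t+1,a)}-P_{(t,a)}=Y_1P_a+\tau P_a,\qquad
t\,(Y_1P_a+\tau P_a)-P_{(t,a)}=(t+1)\,\tau\eta P_a .
\end{equation}
Suppose that the $P_a$ span all the $Y^I$ with $I\vDash n$. Since $\eta$ is invertible,
their span in degree $n+1$ contains all the $\tau Y^I$, and then all the $Y_1Y^I$. We
conclude by induction, starting from $P_{(1)}=Y_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newpage
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

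\begin{figure}[ht]
\footnotesize
\begin{tabular}{|>{\raggedright\arraybackslash}p{4.3cm}|>{\raggedright\arraybackslash}p{7.4cm}|}
\hline
Rules, element of $\ker\varphi$ & Verification\\ \hline
$123\equiv231\equiv312$\newline $R_{31}-R_{13}$ &
$1243\equiv4123$; $2341\equiv2134$; $1342\equiv1234\equiv3124$.\\ \hline
$123\equiv132$, $213\equiv321$\newline $R_4+R_{211}-R_{31}-R_{1111}$ &
$1234\equiv1243$; $1432\equiv1342$; $2431\equiv2341$;
$3421\equiv3214\equiv2134\equiv2143\equiv4213\equiv4321$.\\ \hline
$123\equiv132$, $231\equiv312$\newline $R_4+R_{121}-R_{13}-R_{211}$ &
$1234\equiv1243\equiv1423\equiv1342\equiv1432$; $2143\equiv2134$; $3142\equiv3124$;
$4132\equiv4123$; $4231\equiv3421$;
$3241\equiv3412\equiv4132\equiv4123\equiv2413\equiv2341\equiv2431$.\\ \hline
$123\equiv231$, $132\equiv213$\newline $R_{22}-R_{31}-2R_4$ &
$2413\equiv1243$; $3412\equiv1342$; $1324\equiv2134\equiv2341$;
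$1423\equiv2143\equiv2314\equiv1234$.\\ \hline
$123\equiv231$, $132\equiv312$\newline $R_{31}+R_{121}-R_{22}-R_{211}$ &
$1243\equiv1423$; $1342\equiv1234\equiv2314$; $2341\equiv3421$; $2143\equiv2413$;
$3142\equiv3412$; $3241\equiv3124\equiv1324$; $4132\equiv1432$; $4231\equiv2431$.\\ \hline
$123\equiv231$, $213\equiv321$\newline $R_{311}-R_{41}-R_{113}+R_{1112}$ &
$12453\equiv12345\equiv13425\equiv13542$; $13452\equiv14532$; $23451\equiv24531$;
$12354\equiv23154\equiv25314\equiv25431\equiv24351\equiv24135\equiv12435\equiv12543$;
$23541\equiv23415\equiv21345\equiv32145\equiv32451\equiv34521$.\newline
So $R_{311}-R_{41}\equiv2\cdot34521$. The rules are invariant under complement, so
$R_{113}-R_{1112}\equiv2\cdot32145\equiv2\cdot34521$.\\ \hline
\end{tabular}
\caption{The six excluded orbits of degree $3$.}\label{fig:six}
\end{figure}

\begin{figure}[ht]
\footnotesize
\begin{gather*}
\{1\},\qquad \iv{12}=\{21\},\qquad\iv{13}=\{231,312,321\},\\
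\iv{13.24}=\{3142\},\qquad\iv{14}=\{2341,2413,2431,4123,4213\},\\
\iv{14.23}=\{3241,3412,3421,4132,4231,4312,4321\},\\
\iv{13.25}=\{31452,31524,31542\},\qquad
\iv{14.25}=\{34152,41352,41523,41532,43152\},\\
\iv{15}=\{23451,23541\}\cup\rho_4(\iv{14}),\qquad
\iv{15.23}=\{32451,32541\}\cup\rho_4(\iv{14.23}).
\end{gather*}
\caption{The connected Chinese classes for $n\le5$. The classes $\iv{14.35}$ and
$\iv{15.34}$ follow by reflection, and $\iv{15.24}$ consists of the other $35$ connected
permutations of $\SG_5$.}\label{fig:classes}
\end{figure}

\begin{figure}[ht]
\footnotesize
\begin{align*}
B_e&=e,\quad B_{12}=\iv{12},\quad B_{45}=\iv{45},&B_{15.24}&=\iv{15.24},\\
B_{23}&=\iv{23}-\iv{14}-\iv{15},&B_{34}&=\iv{34}-\iv{25}-\iv{15},\\
B_{13}&=\iv{13}+\iv{14}+\iv{15},&B_{35}&=\iv{35}+\iv{25}+\iv{15},\\
B_{24}&=\iv{24}+\iv{14}+\iv{25}+\iv{15},&B_{12.45}&=\iv{12.45}-\iv{14.25},\\
B_{14.23}&=\iv{14.23}+\iv{15.23},&B_{25.34}&=\iv{25.34}+\iv{15.34},\\
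B_{12.34}&=\iv{12.34}+\iv{13.24}-\iv{15.23},&B_{23.45}&=\iv{23.45}+\iv{24.35}-\iv{15.34},
\end{align*}
\begin{align*}
B_{12.35}&=\iv{12.35}+\iv{13.25}+\iv{14.25}+\iv{15.23},\\
B_{13.45}&=\iv{13.45}+\iv{14.35}+\iv{14.25}+\iv{15.34}.
\end{align*}
\caption{A basis of the image of $\Sym_5$ in the Chinese quotient.}\label{fig:B}
\end{figure}

\begin{figure}[ht]
\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|ccccc|ccccc|}
\hline
class&word&$\lambda_1$&$\lambda_2$&$\lambda_3$&$\lambda_4$&$\lambda_5$&
$\rho_5$&$\rho_4$&$\rho_3$&$\rho_2$&$\rho_1$\\ \hline
$e$&1234&$e$&12&13&14&15&$e$&45&35&25&15\\
12&2134&23&13&13&14&15&12&12.45&12.35&13.25&15.23\\
23&1324&34&12.34&13.24&14.23&15.23&23&23.45&24.35&25.34&15.34\\
34&1243&45&12.45&13.45&14.35&15.34&34&35&35&25&15\\
12.34&2143&23.45&13.45&13.45&14.35&15.34&12.34&12.35&12.35&13.25&15.23\\
13&2314&24&14&14.23&14.23&15.23&13&13.45&14.35&14.25&15.24\\
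24&1342&35&12.35&13.25&14.25&15.24&24&25&25.34&25.34&15.34\\
14&2341&25&15&15.23&15.24&15.24&14&15&15.34&15.24&15.24\\
13.24&3142&24.35&14.35&14.25&14.25&15.24&13.24&13.25&14.25&14.25&15.24\\
14.23&3241&25.34&15.34&15.24&15.24&15.24&14.23&15.23&15.24&15.24&15.24\\ \hline
\end{tabular}
\caption{The maps $\lambda_r$ and $\rho_r$ on the Chinese classes of degree $4$.}
\label{fig:ext}
\end{figure}

\begin{figure}[ht]
\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|l|l|l|}
\hline
$C$&$C'$&vanishes if $C\equiv C'$&columns\\ \hline
$e$ or 12&23&$B_{23}+B_{14.23}-B_C$&$\lambda_4,\lambda_5,\rho_5$\\
$e$ or 12&14&$B_{15.24}-B_C$&$\lambda_4,\rho_5$\\
23 or 13&14.23&$B_{14.23}-2B_{15.24}$&$\lambda_4,\lambda_5$\\
13&14&$B_{14.23}-2B_{15.24}$&$\lambda_4,\lambda_5$\\
$e$&13&$B_e-B_{12}$&$\lambda_2,\lambda_3,\lambda_4,\rho_5$\\
12&13&$B_{14.23}-B_{12}-B_{15.24}$&$\lambda_3,\rho_1,\rho_5$\\
34&13&$B_{34}-B_{13}+B_{24}-B_{45}+B_{15.24}$&$\lambda_1,\rho_1,\rho_5$\\
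23&13&$B_{13.45}-B_{23.45}-B_{25.34}-B_{15.24}$&$\rho_1$--$\rho_4$\\
$e$&13.24&$B_{13}-B_{35}$&$\lambda_3,\lambda_4,\rho_2,\rho_3$\\
12&13.24&$B_{12.45}$&$\rho_2,\rho_4$\\
23&13.24&$B_{14.23}-B_{25.34}$&$\lambda_4,\lambda_5,\rho_1,\rho_2$\\
14, 13.24 or 14.23&12.34&$A:=B_{12.35}-B_{13.45}$&
$\lambda_3$--$\lambda_5$, $\rho_1$--$\rho_3$\\
$e$&12.34&$A+B_{13}-B_{35}$&$\lambda_3$--$\lambda_5$, $\rho_1$--$\rho_3$\\
23&12.34&$2(A+B_{14.23}-B_{25.34})+B_{12.34}-B_{23.45}$&
$\lambda_2$--$\lambda_5$, $\rho_1$--$\rho_4$\\
13&12.34&$2B_{13.45}-B_{12.35}-3B_{14.23}+2B_{15.24}$&
$\lambda_3,\lambda_5$, $\rho_1$--$\rho_4$\\ \hline
\end{tabular}
\caption{The pairs excluded in degree $5$, up to reflection.}\label{fig:pairs}
\end{figure}

\end{document}
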